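\documentclass[twoside,11pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{result}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\id}{\mathrm{id}}
\begin{document}
\title{Hyperbolic manifolds in conformal submanifold geometry I--II}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In Part I, we study the lattice form of the problem of immersing $H^n$
isometrically in $\R^{2n-1}$. We prove a Bonnet theorem for $n$-dimensional
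pseudospherical nets, and show that a net defined on the whole lattice develops
into the convex hull of at most $2^n$ ideal points. The theorems of Hazzidakis
and Hilbert therefore hold for nets in every dimension, with a volume bound
independent of the mesh. In Part II, we construct explicit $C^{1,1}$ conformal
immersions, with flat normal bundle, of closed hyperbolic manifolds of dimensions
two, three and four.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The subject of this paper is hyperbolic geometry as it appears on submanifolds
with flat normal bundle. Such submanifolds belong to the class which
F.~Burstall and D.~Calderbank~\cite{BC} call \emph{M\"obius-flat}, and whose
local theory they develop in arbitrary dimension and codimension. We take up
two global questions. The first is isometric: does Hilbert's theorem persist in
higher dimensions? The second is conformal: can a closed hyperbolic manifold be
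M\"obius-flat?

The first question has a long history. D.~Hilbert~\cite{Hil} showed that $H^2$
has no smooth isometric immersion into $\R^3$. One proof uses the observation
of J.~Hazzidakis~\cite{Haz} that an asymptotic rectangle has area at most
$2\pi$. \'E.~Cartan~\cite{Car} found that $2n-1$ is the least euclidean
dimension in which $H^n$ can be immersed locally, and that the normal bundle is
then flat. J.~D.~Moore~\cite{Mo1} showed that a global immersion would provide
$H^n$ with orthogonal coordinates $u\in\R^n$ in which the metric is
\begin{equation}\tag{$*$}
g=\textstyle\sum_i v_i^2\,du_i^2,\qquad \sum_i v_i^2=1,
\end{equation}
and conjectured that no such immersion exists. F.~Xavier~\cite{Xav} and
Y.~Nikolayevsky~\cite{Nik} excluded the complete hyperbolic manifolds which are
not simply connected. Nikolayevsky's argument works in any codimension,
provided the normal bundle is flat. In that generality, M.~Dajczer, C.-R.~Onti
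and Th.~Vlachos~\cite{DOV} proved that the second fundamental form of an
immersed $H^n$ must grow exponentially, and asked whether such immersions
exist. Moore~\cite{Mo2} has recently announced a proof of his conjecture by
means of the Gau\ss--Bonnet formula. We make no use of that work.

Pseudospherical surfaces have a well known discrete counterpart, due to
R.~Sauer~\cite{Sau} and W.~Wunderlich~\cite{Wun}, and studied as an integrable
system by A.~Bobenko and U.~Pinkall~\cite{BP}. Each edge of such a net is a
B\"acklund transformation. Since K.~Tenenblat and C.-L.~Terng~\cite{TT}
extended the B\"acklund transformation to $n$-manifolds in $\R^{2n-1}$, there
is a natural notion of pseudospherical net in every dimension. It is for these
nets that we answer the first question.

The second question is suggested by the scarcity of closed examples. A closed
conformally flat hypersurface of a sphere is conformally a sphere or a classical Schottky
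manifold. This is due to U.~Pinkall~\cite{Pin} in dimension at least four, and
to M.~Lai and Y.~Zhu~\cite{LZ} in dimension three. In higher codimension there
are also flat tori. Nikolayevsky's theorem might lead one to expect that
hyperbolic manifolds never occur.

We should say at once where our results fall short. We do not prove the smooth
conjecture, nor answer the question of~\cite{DOV}; the estimate we lack is
stated in Remark~\ref{r:smooth}. Also, the immersions of Part II are piecewise
analytic and $C^{1,1}$, but not $C^2$.

\subsection*{Contents and results}

In section~\ref{s:nets} we introduce pseudospherical nets in $\R^{2n-1}$,
together with their intrinsic counterparts, the \emph{isoradial nets} in $H^n$,
which discretize~$(*)$. We show that for $n\geq3$ the mesh of a pseudospherical
net is necessarily constant. Section~\ref{s:bonnet} contains a Bonnet theorem:
the two kinds of net correspond bijectively. In section~\ref{s:hilbert} we reach
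our main result.

\begin{result}
Let $n\geq2$. The development of a pseudospherical net in $\R^{2n-1}$, defined
on the whole lattice, lies in the convex hull of at most $2^n$ ideal points of
$H^n$. The volume it covers is therefore bounded by a constant depending only
on $n$, equal to $2\pi$ for $n=2$. In particular, no such net is complete.
\end{result}

We assume nothing about the shapes of the cells, which may degenerate
arbitrarily fast at infinity. The proof replaces the Gau\ss--Bonnet formula by
convexity and a packing argument. Its nearest relative known to us is the
convex hull theorem of P.~Li and J.~Wang~\cite{LW} for harmonic maps of
polynomial growth.

\smallbreak
In the second part we turn to conformal immersions, and find that the
obstruction disappears.

\begin{result}
Every compact right-angled hyperbolic polytope tiles a closed hyperbolic
manifold which has a piecewise analytic, $C^{1,1}$, conformal immersion into a
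sphere with flat normal bundle. In particular, there are such surfaces of every
genus $\geq2$ in $S^4$, such a $3$-manifold in $S^7$, and such a $4$-manifold
in $S^9$.
\end{result}

\part{Pseudospherical Nets and Hilbert's Theorem}

We describe a net both extrinsically, in $\R^{2n-1}$, and intrinsically, in
$H^n$. The two descriptions obey the same local rule, which gives the Bonnet
theorem. The global argument then takes place entirely in $H^n$, which we view
as the unit hyperboloid in $\R^{n,1}$.

\section{Nets}\label{s:nets}

\subsection{The lattice}

Let $\Lambda$ be the set of $z\in\Z^n$ whose coordinates all have the same
parity. The \emph{neighbours} of $z$ are the $2^n$ points $z+\eps$, with
$\eps\in\{\pm1\}^n$. The edges of this graph play the role of asymptotic
lines, and the graph distance is $|z-z'|_\infty$.

A \emph{box} is a set $B=\Lambda\cap\prod_iI_i$, where each $I_i$ is an
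interval of integers, possibly infinite, with at least two elements. We write
$B^+$ for the union of $B$ and its neighbours. Two points which differ by
$\pm2$ in one coordinate, and agree in the others, form a \emph{hinge}. A hinge
has $2^{n-1}$ common neighbours, and if it lies in $B$, so does at least one of
them.

By a \emph{connection} on $B$ we mean a set for each vertex, and a bijection
for each oriented edge, reversal of the edge giving the inverse bijection.

\begin{lemma}\label{l:flat}
Suppose that for each hinge $p,p'$ in $B$, the transport along $p\to c\to p'$
is the same for all common neighbours $c\in B$. Then the connection has trivial
holonomy.
\end{lemma}
\begin{proof}
A closed path based at $z$ is an $n$-tuple of closed walks, of equal length and
with steps $\pm1$, in the intervals $I_i$. Fix a neighbour $z'\in B$ of $z$. If
the $i$th walk leaves $\{z_i,z_i'\}$, take an extreme value outside this set
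and move it by $2$ towards the set. This replaces a segment $c\to p\to c'$ of
the path by $c\to p'\to c'$, where $p,p'$ is a hinge, so it does not change the
holonomy. After finitely many such moves, the path runs back and forth along
the edge $zz'$.
\end{proof}

Points $x_\eps$, $\eps\in\{\pm1\}^n$, of an $n$-dimensional euclidean or
hyperbolic space form a \emph{cube about} $x$ if they are the vertices of a
convex polytope which contains $x$ in its interior and whose facets have vertex
sets $\{x_\eps:\eps_i=1\}$ and $\{x_\eps:\eps_i=-1\}$.

\subsection{Pseudospherical nets}

\begin{defn}\label{d:ps}
A \emph{pseudospherical net} on $B$, with \emph{twist} $\sigma\in(0,\pi/2)$, is
a map $f\colon B^+\to\R^{2n-1}$ such that:
\begin{enumerate}
\item[(i)] for $z\in B$, the points $f(z+\eps)$ form a cube about $f(z)$ in an
$n$-dimensional affine subspace $f(z)+T_z$;
\item[(ii)] each edge issuing from $B$ has length $\sin\sigma$, and for each
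edge $zz'$ in $B$, the principal angles between $T_z$ and $T_{z'}$ are
$0,\sigma,\dots,\sigma$.
\end{enumerate}
\end{defn}

Condition (ii) is the relation between the focal submanifolds of a
pseudospherical line congruence; in the smooth theory it forces both to have
curvature $-1$~\cite{TT}. Condition (i) is the discrete form of the requirement
that $f$ be an immersion. For $n=2$ we recover the equilateral nets
of~\cite{Sau,Wun} which have no cuspidal edges.

In dimension two one may also let the twist vary from edge to edge. In higher
dimensions this gives nothing new.

\begin{prop}\label{p:const}
Let $n\geq3$ and $B=\Lambda$. If \textup{(i)} and \textup{(ii)} hold with a
twist $\sigma_{zz'}$ depending on the edge, then the twist is constant.
\end{prop}
\begin{proof}
Let $p,p'$ be a hinge with common neighbour $c$. The images of the common
neighbours span an affine subspace whose direction $W$ has dimension
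$n-1\geq2$ and lies in $T_p\cap T_{p'}$. If $t$ is a unit vector along the edge
$pc$, then the orthogonal projection to $T_c$ of a unit vector $x\in T_p$ has
squared length $\cos^2\sigma_{pc}+\sin^2\sigma_{pc}\ip{x,t}^2$. The minimum of
this over $x\in W$ is $\cos^2\sigma_{pc}$. By symmetry it is also
$\cos^2\sigma_{p'c}$. Hence all edges at $c$ have the same twist, and the graph
is connected.
\end{proof}

\subsection{Isoradial nets}

\begin{defn}
An \emph{isoradial net} on $B$, with \emph{radius} $r>0$, is a map
$\Phi\colon B^+\to H^n$ such that:
\begin{enumerate}
\item[(i)] for $z\in B$, the points $\Phi(z+\eps)$ are at distance $r$ from
$\Phi(z)$ and form a cube about it;
\item[(ii)] $\Phi(p)\neq\Phi(p')$ for each hinge $p,p'$ in $B$.
\end{enumerate}
It is \emph{complete} if $B=\Lambda$ and its cubes cover $H^n$.
\end{defn}

The cubes are inscribed in spheres, so their two dimensional faces are
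inscribed in circles. The even and odd vertices thus form circular nets, which
are the M\"obius invariant discretization of orthogonal coordinate
systems~\cite{BS}. The equality of the edge lengths is the discrete form of
$|\sum_i\eps_i\partial_i\Phi|=1$ for all $\eps$, and these equations are
equivalent to~$(*)$.

\begin{example}\label{e:horn}
In the upper half-space model, with height as the last coordinate, put
\[
\Phi(z)=(a_2z_2,\dots,a_nz_n,\cosh rz_1),\qquad a_j>0,\quad
\textstyle\sum_ja_j^2=\sinh^2r.
\]
The edges have length $r$, because
\[
\cosh^2s+\cosh^2(s+r)+\sinh^2r=2\cosh r\cosh s\cosh(s+r).
\]
The neighbours of $z$ span the region over a rectangular box which lies between
two concentric hemispheres, and this region contains $\Phi(z)$ in its interior
when $z_1\geq2$. We obtain an isoradial net on the box $\{z_1\geq2\}$ whose
cubes cover a horoball. It is a discrete pseudosphere. It shows that no volume
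bound holds on half of the lattice.
\end{example}

\section{The Bonnet theorem}\label{s:bonnet}

Throughout this section, twist and radius are related by $\cos\sigma\cosh r=1$.

\subsection{The local rule}

A net of either kind provides the following data.
\begin{itemize}
\item A euclidean vector space $T_z$ for each $z\in B$. For an isoradial net
this is $T_{\Phi(z)}H^n$.
\item The unit vectors $t_{zz'}\in T_z$ pointing along the edges at $z$. They
form a cube about $0$. (In the hyperbolic case, use the Klein model centred at
$\Phi(z)$.)
\item Isometries $\tau_{z'z}=\tau_{zz'}^{-1}\colon T_z\to T_{z'}$ along the
edges of $B$, with $\tau_{z'z}t_{zz'}=-t_{z'z}$.
\end{itemize}
For an isoradial net, $\tau_{z'z}$ is parallel transport. For a pseudospherical
net, it is the identity on $t_{zz'}$, and $1/\cos\sigma$ times the orthogonal
projection on $t_{zz'}^\perp$.

Let $p,p'$ be a hinge in $B$. As $c$ runs over the common neighbours, the
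vectors $t_{pc}$ span a facet of the cube in $T_p$. Let $\nu$ be its outward
unit normal. Then $h=\ip{\nu,t_{pc}}$ is positive and independent of $c$, and we
write $\nu=h\,t_{pc}+\nu_c^\perp$. For $c\in B$, let $S$ be the reflection of
$T_c$ which exchanges $t_{cp}$ and $t_{cp'}$.

\begin{lemma}\label{l:rule}
For a net of either kind, there is an isometry $\iota\colon T_p\to T_{p'}$ with
$\iota t_{pc}=t_{p'c}$ for every common neighbour $c$. If $c\in B$, then
\begin{equation}\label{e:rule}
S\tau_{cp}=\tau_{cp'}\iota,
\end{equation}
and the mirror of $S$ has normal vector
\begin{equation}\label{e:normal}
\tau_{cp}\bigl(h\cos\sigma\;t_{pc}+\nu_c^\perp\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The images of $p$ and $p'$ are distinct: for a pseudospherical net, they are
distinct vertices of the cube about $f(c)$, for any common neighbour $c\in B$.
Let $\varrho$ be the ambient reflection which exchanges them. It fixes the
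images of all common neighbours, since the edges have equal length. Its
derivative therefore maps $T_p$ to $T_{p'}$, giving $\iota$, and restricts to
$S$ on $T_c$. Equation~\eqref{e:rule} follows, because $\tau$ is natural under
isometries.

For a pseudospherical net, the mirror of $S$ has normal $f(p')-f(p)\in T_c$.
This vector is orthogonal to the facet, so its projection to $T_p$ is a
multiple of $\nu$. The projection $T_c\to T_p$ is $\tau_{pc}$ followed by
multiplication by $\cos\sigma$ on $t_{pc}^\perp$, and~\eqref{e:normal} follows.

For an isoradial net, $\Phi(c)=\cosh r\,\Phi(p)+\sinh r\,t_{pc}$, so the
hyperplane of the facet has normal $\nu+h\tanh r\,\Phi(p)\in\R^{n,1}$. At
$\Phi(c)$, the component of this normal along
$\tau_{cp}t_{pc}=\sinh r\,\Phi(p)+\cosh r\,t_{pc}$ is $h/\cosh r$, and the
remaining component is $\nu_c^\perp$.
\end{proof}

\subsection{Integration}

\begin{thm}\label{t:bonnet}
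On any box, pseudospherical nets of twist $\sigma$ and isoradial nets of radius
$r$ correspond bijectively, up to isometries of $\R^{2n-1}$ and $H^n$.
Corresponding nets have the same data $(T,t,\tau)$.
\end{thm}
\begin{proof}
Suppose first that we are given a pseudospherical net. A \emph{placement} of
$z\in B$ is a linear isometry $A_z$ from $T_z$ to a tangent space of $H^n$. To
transport it along an edge $zz'$, we move a distance $r$ in the direction
$A_zt_{zz'}$, apply parallel transport, and compose with $\tau_{zz'}$. This is a
connection.

Let $p,p'$ be a hinge, and place $p$. The resulting positions of the common
neighbours span a hyperplane; let $\varrho$ be the reflection in it. By the
computation at the end of Lemma~\ref{l:rule}, together with~\eqref{e:normal} for the given
net, we have $d\varrho\,A_c=A_cS$ for each common neighbour $c\in B$. Thus
$\varrho$ carries the edge $cp$ to the edge $cp'$, and~\eqref{e:rule} gives
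\[
A_{p'}=d\varrho\,A_p\,\iota^{-1}.
\]
This is independent of $c$, so by Lemma~\ref{l:flat} all vertices of $B$ can be
placed consistently. Moreover $A_p$ and $A_{p'}$ assign the same position to
every common neighbour. The neighbours in $B$ of a point of $B^+$ are connected
by hinges, so we obtain an isoradial net $\Phi\colon B^+\to H^n$.

Conversely, suppose we are given an isoradial net. We first construct a second
fundamental form. Let $N=\R^{n-1}$, and let $\cJ_z$ be the set of families of
linear maps $J_{zc}\colon T_z\to N$, indexed by the neighbours $c$ of $z$, such
that:
\begin{itemize}
\item $J_{zc}$ vanishes on $t_{zc}$ and is an isometry on $t_{zc}^\perp$;
\item if $c,c'$ is a hinge, then $J_{zc'}$ is $J_{zc}$ composed with the
reflection exchanging $t_{zc}$ and $t_{zc'}$.
\end{itemize}
Such a family is freely determined by any one member. Indeed, the product of
the four reflections around a two dimensional face of the cube is a rotation of
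the plane parallel to that face. It fixes a vertex, whose projection to this
plane is nonzero, so it is the identity.

Define a connection on $\cJ$ by
\begin{equation}\label{e:J}
J_{z'z}\tau_{z'z}=-J_{zz'}.
\end{equation}
By~\eqref{e:rule}, transport along $p\to c\to p'$ gives
$J_{p'c}=J_{pc}\iota^{-1}$. As $c$ varies, these maps belong to a single element
of $\cJ_{p'}$, because $\iota$ conjugates the relevant reflections.
Lemma~\ref{l:flat} now provides a parallel section $J$.

For each edge of $B$, define an affine isometry
$G_{zz'}\colon T_{z'}\oplus N\to T_z\oplus N$ by
\[
G_{zz'}(x,y)=\sin\sigma\;t_{zz'}
+\exp\bigl(\sigma(J_{zz'}-J_{zz'}^*)\bigr)(\tau_{zz'}x,y).
\]
By~\eqref{e:J}, $G_{z'z}=G_{zz'}^{-1}$. For a hinge we have
$G_{cp'}=(S\oplus\id)\,G_{cp}\,(\iota^{-1}\oplus\id)$, and so
\[
G_{pc}G_{cp'}=\varrho_c\,(\iota^{-1}\oplus\id),\qquad
\varrho_c:=G_{pc}(S\oplus\id)G_{pc}^{-1}.
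\]
By~\eqref{e:normal}, $\varrho_c$ is the reflection in the hyperplane through
$\sin\sigma\;t_{pc}$ with normal
\[
\cos\sigma\;\nu+\sin\sigma\;J_{pc}\nu.
\]
The reflections exchanging vertices of the facet fix $\nu$, so $J_{pc}\nu$ is
independent of $c$. So is $\ip{t_{pc},\nu}$, and hence so is $\varrho_c$. By
Lemma~\ref{l:flat}, all the affine spaces $T_z\oplus N$ are identified with one
copy of $\R^{2n-1}$. Their origins define $f$ on $B$, and $f$ extends to $B^+$
as before. It satisfies Definition~\ref{d:ps} by construction.

It remains to see that a net is determined by its data. This is clear for
isoradial nets. For a pseudospherical net, define $\sin\sigma\,J_{zz'}x$ to be
the component of $\tau_{z'z}x$ in $T_z^\perp$. These maps obey the reflection
rule, since the ambient reflection of Lemma~\ref{l:rule} acts trivially on
$T_c^\perp$. They obey~\eqref{e:J} when adjacent normal spaces are identified by
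$\exp(\sigma(J_{zz'}-J_{zz'}^*))$. Hence the net arises from the above
construction, in which the only choice is an element of $O(N)$.
\end{proof}

We call $\Phi$ the \emph{development} of $f$, and say that $f$ is
\emph{complete} if $\Phi$ is.

\section{The theorems of Hazzidakis and Hilbert}\label{s:hilbert}

\subsection{Balanced maps}

The global argument uses only the following consequence of the definitions.

\begin{defn}
A map $\Phi\colon\Lambda\to H^n$ is \emph{balanced}, with radius $r>0$, if each
$\Phi(z)$ is at distance $r$ from the points $\Phi(z+\eps)$ and lies in their
convex hull. Its \emph{limit set} $\cL$ is the set of ideal points at which
$\Phi(\Lambda)$ accumulates.
\end{defn}

By a \emph{linear function} on $H^n$ we mean the restriction of a linear
function on $\R^{n,1}$.

\begin{lemma}\label{l:up}
Let $\Phi$ be balanced, and let $\ell$ be a linear function with
$\ell(\Phi(z_0))>0$. Then there is a path $z_0,z_1,\dots$ in $\Lambda$ with
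\[
\ell(\Phi(z_{k+1}))\geq\cosh r\;\ell(\Phi(z_k))\qquad\text{for all }k.
\]
\end{lemma}
\begin{proof}
Write $\Phi(z+\eps)=\cosh r\,\Phi(z)+\sinh r\,t_\eps$. Some convex combination
of the $t_\eps$ vanishes, so $\cosh r\,\Phi(z)$ is a convex combination, in
$\R^{n,1}$, of the $\Phi(z+\eps)$. Choose at each step a neighbour which
maximizes $\ell$.
\end{proof}

We write $Q(z,\rho)=\{z'\in\Lambda:|z'-z|_\infty\leq\rho\}$. It is mapped into
the ball of radius $r\rho$ about $\Phi(z)$, and it has $(2+o(1))\rho^n$ elements
as $\rho\to\infty$.

\begin{prop}\label{p:finite}
The limit set of a balanced map is finite, and its convex hull contains
$\Phi(\Lambda)$.
\end{prop}
\begin{proof}
Suppose $\cL$ contains $q$ distinct points. Then there are disjoint open
half-spaces $U_1,\dots,U_q$, each of which meets $\Phi(\Lambda)$. The
hyperbolic sine of the signed distance to $\partial U_j$ is a linear function.
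Lemma~\ref{l:up} therefore gives a path $(z^j_k)$ such that $\Phi(z_k^j)$ lies
in $U_j$, at distance at least $k\log\cosh r-C$ from $\partial U_j$. Here and
below, $C$ denotes constants independent of $k$.

Put $\theta=r^{-1}\log\cosh r$. Then $\Phi$ maps $Q(z_k^j,\theta k-C)$ into
$U_j$, so these $q$ sets are disjoint. They all lie in $Q(0,(1+\theta)k+C)$.
Counting points and letting $k\to\infty$, we find $q\leq(1+1/\theta)^n$.

Now work in the closed Klein ball. If $\Phi(z_0)$ were outside the convex hull
of $\cL$, some affine function would be positive at $\Phi(z_0)$ and negative on
$\cL$. It has the same sign as a linear function $\ell$. Along the path of
Lemma~\ref{l:up} we have $\ell\to\infty$, so the path accumulates at a point of
$\cL$ where the affine function is nonnegative. This is a contradiction.
\end{proof}

\subsection{Counting the cusps}

Proposition~\ref{p:finite} already excludes completeness, but its bound
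deteriorates as $r\to0$. We now remove this dependence. The point is that far
out in a cusp there is no room to move sideways, so an ascending path must
climb at almost the greatest possible speed.

By an \emph{orthant} of type $\eps\in\{\pm1\}^n$ we mean a set
$\{z\in\Lambda:\eps_iz_i\geq b_i\text{ for all }i\}$.

\begin{prop}\label{p:orthant}
Let $\Phi$ be balanced. The preimage of any horoball centred at a point of
$\cL$ contains an orthant.
\end{prop}
\begin{proof}
Use upper half-space coordinates $(x,y)$ in which the given point of $\cL$ is
at infinity. Choose $A$ such that the other points of $\cL$ satisfy
$|x|\leq A$. The cylinder $\{|x|\leq A\}$ is convex, so it contains
$\Phi(\Lambda)$ by Proposition~\ref{p:finite}. In particular, there are
vertices $z_0$ whose height $y_0$ is as large as we please.

The function $\ell=y+|x|^2/y$ is linear. Let $(z_k)$ be the path of
Lemma~\ref{l:up}, and write $\Phi(z_k)=(x_k,y_k)$. Since
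$y_{k+1}\geq e^{-r}y_k$, we have
\[
y_{k+1}\geq y_k\cosh r-A^2e^r/y_k.
\]
Fix $\mu$ with $1<\mu<\cosh r$. If $y_0$ is large, induction gives
$y_{k+1}\geq\mu y_k$ for all $k$.

Put $\delta_k=\log(y_{k+1}/y_k)$, so that $\log\mu\leq\delta_k\leq r$. The
distance formula in the upper half-space gives
\[
(r-\delta_k)\sinh\log\mu\leq\cosh r-\cosh\delta_k
=\frac{|x_{k+1}-x_k|^2}{2y_ky_{k+1}}\leq\frac{2A^2}{y_0^2\,\mu^{2k}}.
\]
Hence $\sum_k(r-\delta_k)\leq1$ if $y_0$ is large, and then
$y_k\geq y_0e^{kr-1}$. Since $\log y$ is $1$-Lipschitz, $\Phi$ maps $Q(z_k,k)$
into the horoball $\{y\geq y_0/e\}$. For large $y_0$ this lies in the given
horoball.

Finally, $Q(z_k,k)$ is the intersection of $\Lambda$ with a product of
intervals of length $2k$. These intervals increase with $k$, because
$|z_{k+1}-z_k|_\infty=1$. In each coordinate their union contains a half-line,
so $\bigcup_kQ(z_k,k)$ contains an orthant.
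\end{proof}

\begin{thm}\label{t:main}
A balanced map $\Lambda\to H^n$ takes its values in the convex hull of at most
$2^n$ ideal points.
\end{thm}
\begin{proof}
Choose disjoint horoballs centred at the points of the finite set $\cL$. Their
preimages contain disjoint orthants. Any two orthants of the same type meet,
and there are $2^n$ types.
\end{proof}

Let $V_n$ be the supremum of the volumes of simplices in $H^n$. It is well known
to be finite.

\begin{cor}
The cubes of the development of a pseudospherical net on $\Lambda$ cover a
region of volume at most $\binom{2^n}{n+1}V_n$, and of area at most $2\pi$ if
$n=2$. There is no complete pseudospherical net in $\R^{2n-1}$.
\end{cor}
\begin{proof}
The development given by Theorem~\ref{t:bonnet} is balanced, so its cubes lie
in the convex hull of Theorem~\ref{t:main}. By Carath\'eodory's theorem this
hull is covered by at most $\binom{2^n}{n+1}$ simplices. For $n=2$ it is
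contained in an ideal quadrilateral.
\end{proof}

This proves the first theorem of the introduction. By
Proposition~\ref{p:const}, for $n\geq3$ it remains true if the twist is allowed
to depend on the edge.

\subsection{Finite nets}

Although Example~\ref{e:horn} covers arbitrarily large balls, the theorem has a
local consequence.

\begin{cor}\label{c:finite}
Given $n$, $r$, $\rho$ and $\delta>0$, there is $R$ with the following
property. Every isoradial net of radius $r$ on $Q(0,R)$ maps $Q(0,\rho)$ into
the $\delta$-neighbourhood of the convex hull of at most $2^n$ ideal points.
\end{cor}
\begin{proof}
Otherwise take counterexamples with $R\to\infty$, and normalize $\Phi(0)$. A
subsequence converges pointwise to a balanced map, contradicting
Theorem~\ref{t:main}.
\end{proof}

\begin{rem}\label{r:smooth}
The proof of Proposition~\ref{p:finite} applies to any Lipschitz map
$\R^n\to H^n$ for which there is a constant $R$ such that every linear function,
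wherever it is positive, doubles within coordinate distance $R$. The smooth
conjecture would follow from this property for the coordinates~$(*)$. We have
not been able to prove it. For nets, Lemma~\ref{l:up} gives doubling after
about $r^{-2}$ steps, that is, within coordinate distance about $1/r$. So
although the conclusion of Theorem~\ref{t:main} is independent of the mesh, we
cannot pass to the limit.
\end{rem}

\part{Closed M\"obius-flat Hyperbolic Manifolds}

We now use the light-cone model of the conformal sphere, as in~\cite{BC}. A
manifold tiled by reflected copies of a right-angled polytope can be folded
onto one tile. This map is conformal, but has creases along the mirrors. We
open all the creases at once by a single Ribaucour transformation, that is, by
reflection in a moving hypersphere; cf.~\cite{BS}.

\section{Right-angled polytopes}

\subsection{The manifolds}

Let $P\subset H^m$ be a compact right-angled polytope, with reflection group
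$W$. Denote the inward unit normal of a facet $a$ by $n_a\in\R^{m,1}$. Choose a
point $o$ inside $P$, and put $p_a=\ip{o,n_a}>0$.

A \emph{$k$-colouring} is a surjection $a\mapsto\bar a$ from the facets to
$\{1,\dots,k\}$ such that adjacent facets have different colours, and facets of
the same colour $j$ have the same value $p_a=:p_j$. One can always give each
facet its own colour. A colouring defines a homomorphism $W\to(\Z/2)^k$ which
is injective on point stabilizers. Its kernel $\Gamma$ acts freely, so
$M=H^m/\Gamma$ is a closed hyperbolic manifold tiled by $2^k$ copies of $P$.

\begin{thm}\label{t:closed}
$M$ has a piecewise analytic conformal immersion into $S^{m+k}$, of class
$C^{1,1}$, with flat normal bundle.
\end{thm}

Here flatness holds in two senses: the shape operators commute on each analytic
piece, and the weightless normal bundle has Lipschitz parallel frames near
every point.

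\subsection{The moving hypersphere}

Write
\[
\R^{m+k+1,1}=\R^{m,1}\oplus\R\omega\oplus\R^k,
\]
with $\omega$ a unit vector and $\xi_1,\dots,\xi_k$ an orthonormal basis of
$\R^k$. For $x\in H^m$, the vector $\hat x=x+\omega$ is null. We attach a collar
to $P$ by setting
\[
\hat P=\{(x,\vartheta):x\in P,\ 0\leq\vartheta_a\leq\tfrac\pi2,\
\vartheta_a\ip{x,n_a}=0\text{ for every facet }a\}.
\]
This is a union of cells, each the product of a face of $P$ with a cube. At any
point, the facets with $\vartheta_a>0$ are mutually orthogonal and have
different colours.

Take $\eps>0$ small, put $z=\omega-\eps o$, and define $\kappa>0$ by
\begin{equation}\label{e:kappa}
\eps^2\coth^2(\kappa\pi/2)\textstyle\sum_jp_j^2=1-\eps^2.
\end{equation}
Introduce the functions
\[
\chi_a(\vartheta)=-\eps p_a
\frac{\sinh\kappa(\frac\pi2-\vartheta)}{\sinh(\kappa\pi/2)},\qquad
w_a(\vartheta)=-\eps p_a
\frac{\cosh\kappa(\frac\pi2-\vartheta)}{\kappa\sinh(\kappa\pi/2)}.
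\]
They satisfy
\[
w_a'=-\chi_a,\quad\chi_a'=-\kappa^2w_a>0,\quad
\chi_a(0)=\ip{z,n_a},\quad\chi_a(\tfrac\pi2)=0.
\]
The value $w_a(0)$ depends only on the colour $j=\bar a$, and we denote it by
$w_j^0$. On $\hat P$, define
\begin{align*}
Y&=z+\textstyle\sum_a\bigl(\chi_a(\vartheta_a)-\chi_a(0)\bigr)n_a,\\
U&=\textstyle\sum_jw_j^0\xi_j
+\sum_a\bigl(w_a(\vartheta_a)-w_a(0)\bigr)\xi_{\bar a},\\
R&=\exp\textstyle\sum_a\vartheta_a\,n_a\wedge\xi_{\bar a},\qquad Z=R(Y+U),
\end{align*}
where $(u\wedge v)y=\ip{y,u}v-\ip{y,v}u$. On a cell where $\vartheta_a$ is a
coordinate, we write $\partial_a$ for $\partial/\partial\vartheta_a$.

\begin{lemma}\label{l:Z}
We have $\ip{\hat x,Z}=\ip{\hat x,Y}=\ip{\hat x,z}>0$ and
\[
|Z|^2=(1+\kappa^{-2})|Y|^2,\qquad\partial_aY=\chi_a'n_a,\qquad
\partial_aZ=(1+\kappa^{-2})\chi_a'\,Rn_a.
\]
\end{lemma}
\begin{proof}
The first statement holds because $\ip{x,n_a}=0$ whenever $\vartheta_a>0$, and
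$\ip{x,o}<0$. If $x$ lies on the facet $a$, then $\ip{Y,n_a}=\chi_a$ and
$\ip{U,\xi_{\bar a}}=w_a$. Hence
\[
R^{-1}\partial_aZ=(\chi_a'-w_a)n_a+(w_a'+\chi_a)\xi_{\bar a}
=(1+\kappa^{-2})\chi_a'n_a.
\]
Similarly $\partial_a(\kappa^2|U|^2-|Y|^2)=2\kappa^2w_aw_a'-2\chi_a\chi_a'=0$. At
$\vartheta=0$ we have $\kappa^2|U|^2=|Y|^2$ by~\eqref{e:kappa}, so this equality
holds everywhere. Since $|Z|^2=|Y|^2+|U|^2$, the lemma follows.
\end{proof}

As $\eps\to0$, $Y$ tends uniformly to $\omega$, so we may assume $|Y|^2>0$. Let
$\varrho_Y$ and $\varrho_Z$ be the reflections with normals $Y$ and $Z$, and put
\[
D=\varrho_Y\hat x,\qquad F=\varrho_Z\hat x.
\]
Both are null. We shall see that $D$ is a developing map and $F$ is the
required immersion.

For any moving reflection we have
$\varrho_Z\,d\varrho_Z=2|Z|^{-2}\,dZ\wedge Z$. On each cell $R\,dx=dx$, so
Lemma~\ref{l:Z} gives
\begin{equation}\label{e:dF}
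dD=\varrho_Y\beta,\qquad dF=\varrho_ZR\,\beta,\qquad
\beta=dx-\textstyle\sum_a\lambda_an_a\,d\vartheta_a,
\end{equation}
where $\lambda_a=2\ip{\hat x,z}\chi_a'/|Y|^2>0$. In particular, $D$ and $F$
induce the same metric.

\section{The immersion}

\subsection{The developing map}

As $\eps\to0$, $D$ tends uniformly to $x-\omega$. For small $\eps$, therefore,
$D$ is a positive multiple of $\delta-\omega$, for a map
$\delta\colon\hat P\to H^m$. Let $\hat M$ be the connected manifold obtained from
$W\times\hat P$ by the usual reflection construction~\cite{Dav}, with mirrors
$\{\vartheta_a=\pi/2\}$.

\begin{lemma}
The map $\delta$ extends to a $W$-equivariant, locally bi-Lipschitz
homeomorphism $\hat M\to H^m$.
\end{lemma}
\begin{proof}
Near a point $(x,\vartheta)$, use as coordinates the functions
$s_a=\ip{x,n_a}-\vartheta_a$, for the facets through $x$, together with
orthogonal projection to the intersection of these facets. At this point, and
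on every cell containing it, $\beta(\partial/\partial s_a)$ is a positive
multiple of $n_a$. The values of $\beta$ on the other coordinate vectors do not
depend on the cell, and they span the orthogonal complement of these $n_a$ in
$T_xH^m$. By~\eqref{e:dF}, every convex combination of the limiting derivatives
of $\delta$ is thus invertible. Clarke's inverse function theorem~\cite{Cla}
shows that $\delta$ is locally bi-Lipschitz. At boundary points we apply it
after continuing the formulae slightly beyond $\vartheta_a=\pi/2$.

Where $\vartheta_a=\pi/2$, we have $\ip{Y,n_a}=0$, so that
$\varrho_Yn_a=n_a$. Hence $\delta$ maps this mirror into the hyperplane
$n_a^\perp$, and nearby points of $\hat P$ to its positive side. It follows that
$\delta$ extends equivariantly to a local homeomorphism $\hat M\to H^m$. The
action of $W$ on $\hat M$ is cocompact, so the pullback metric is complete.
Thus $\delta$ is a covering, and hence a homeomorphism.
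\end{proof}

We use $\delta$ to identify $\hat M$ with $H^m$.

\subsection{Closing up}

\begin{proof}[Proof of Theorem~\textup{\ref{t:closed}}]
Let $G$ be the restriction of $\varrho_ZR\varrho_Y$ to
$\R^{m+1,1}=\R^{m,1}\oplus\R\omega$. It is a Lipschitz family of linear
isometric embeddings, parameterized by $\hat P$. We have $F=GD$, and $dF=G\,dD$
by~\eqref{e:dF}. Hence $(dG)D=0$.

Let $W$ act on $\R^{m+k+1,1}$, the generator $a$ acting by the reflection with
normal $\xi_{\bar a}$. Where $\vartheta_a=\pi/2$, we have $Rn_a=\xi_{\bar a}$ and
$\ip{Z,\xi_{\bar a}}=\chi_a=0$, so that $Gn_a=\xi_{\bar a}$. There $G$ intertwines
the reflections with normals $n_a$ and $\xi_{\bar a}$. It therefore extends to an
equivariant, locally Lipschitz family on all of $H^m$.

The null vector $f=G(\delta-\omega)$ is then equivariant, and
\[
df=G\,d\delta.
\]
So $f$ is a $C^{1,1}$ isometric immersion of $H^m$ into the light-cone. Since
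$\Gamma$ acts trivially on the target, $f$ descends to $M$, and defines a
conformal immersion into $S^{m+k}$. It is analytic on each cell.

The image $V$ of $G$ is a sphere congruence enveloped by $f$, so that $V^\perp$,
with its induced connection, is the weightless normal bundle~\cite{BC}. On
$\hat P$, this bundle has the orthonormal frame $\varrho_ZR\,\xi_j$. By
Lemma~\ref{l:Z},
\[
(\varrho_ZR)^{-1}\partial_a(\varrho_ZR)
=n_a\wedge\Bigl(\xi_{\bar a}+\frac{2\chi_a'}{|Y|^2}(Y+U)\Bigr).
\]
This maps each $\xi_j$ to a multiple of $n_a$, so the frame is parallel. Along
the mirror $a$, the frame is orthogonal to $Gn_a=\xi_{\bar a}$. It therefore
extends by reflection to a Lipschitz parallel frame on $H^m$.

Finally, subtracting the corresponding formula for $\varrho_Y$, we find
\[
\partial_aG=\varrho_ZR\,(n_a\wedge\zeta_a)\,\varrho_Y,\qquad
\zeta_a=\xi_{\bar a}+\frac{2\chi_a'}{|Y|^2}U\in\R^k.
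\]
If $g$ is the hyperbolic metric, it follows that on each cell
\[
\nabla df=g\otimes G\delta
-\textstyle\sum_a\lambda_a\,d\vartheta_a^2\otimes\varrho_ZR\,\zeta_a.
\]
The $1$-forms $d\vartheta_a$ are mutually orthogonal by~\eqref{e:dF}, so the
shape operators commute.
\end{proof}

\subsection{Examples}

If $P$ is regular and $o$ is its centre, all $p_a$ are equal, and any proper
colouring of the facets will do. The regular right-angled $(2g+2)$-gon, with
two colours, gives a surface of genus $g\geq2$ in $S^4$. The right-angled
dodecahedron, with four colours, gives a closed hyperbolic $3$-manifold in
$S^7$. The right-angled $120$-cell, with five colours, gives a closed
hyperbolic $4$-manifold in $S^9$. This proves the second theorem of the
introduction.

The last formula above shows that the second fundamental form jumps where a
coordinate $\vartheta_a$ reaches zero. We do not know whether a closed
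hyperbolic manifold of dimension at least three can be M\"obius-flat in the
smooth category.

\end{document}
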